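\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{A short proof of asymptotic efficiency\\ in adaptive sequential
drift estimation\\ for ergodic diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
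\maketitle

\begin{abstract}
A short self-contained proof is given of the theorem of Galtchouk and
Pergamenshchikov that their adaptive sequential drift estimator attains
the Pinsker constant. The lower bound comes from a Gaussian prior with an
explicit posterior, and adaptivity from one second moment estimate. As
originally stated, the lower bound is false in two situations, one of them
being smoothness one. We prove it in all the others, and for every
smoothness on a larger class where the upper bound still holds.
\end{abstract}

\section{Introduction}

This paper concerns the estimation of an unknown drift $S$ on an interval
$[a,b]$ from one path of the ergodic diffusion
\begin{equation}\label{model}
\mathrm{d}y_t=S(y_t)\dd t+\mathrm{d}w_t,\qquad 0\le t\le T.
\end{equation}
Here $w$ is a Wiener process for a filtration $(\cF_t)$, and $y_0$ is a
fixed number. Galtchouk and Pergamenshchikov \cite{GP2} showed that a
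sequential procedure, which does not know the smoothness of $S$, attains
the exact asymptotic minimax quadratic risk. Our aim is a simpler proof of
this result, for the same procedure.

Exact constants of this kind go back to Pinsker \cite{Pi} and, for
regression, to Nussbaum \cite{Nu}. When the Fisher information varies in
space, the constant involves the integral of its inverse; see Golubev
\cite{Go} and Efromovich and Pinsker \cite{EP}. For the model \eqref{model}
with a local weighted risk, the constant was found by Dalalyan and
Kutoyants \cite{DK} and attained adaptively by Dalalyan \cite{Da}. The
lower bound for the global unweighted risk in \cite{GP2}, like its
regression counterpart in \cite{GP3,GP4}, cuts $[a,b]$ into many short
blocks. Each block carries a smoothed trigonometric system of growing size,
and the van Trees inequality is applied to each coefficient. The prior must
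then be shown to leave the class with probability smaller than any power of
$1/T$. The upper bound in \cite{GP2} imports an oracle inequality
\cite{GP1}, a concentration inequality \cite{GP5} and several lemmas on
discrete Fourier coefficients.

Our lower bound uses no blocks and no information inequality. The prior is
one stationary Gaussian trigonometric polynomial, multiplied by a fixed
smooth function close to $q^{-1/2}$, where $q$ is the invariant density.
This factor cancels the spatial variation of the information. The posterior
is exactly Gaussian, and we bound its variance at each point. The prior
need only lie in the class with probability tending to one. For the upper
bound, all errors of approximation and discretization are collected in one
vector of squared length $O(1/T)$. An oracle inequality with a half-page
proof tolerates any such vector.

Several ingredients are borrowed. The procedure is that of \cite{GP1,GP2},
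and the prior variances are Pinsker's. Gaussian conjugacy is familiar in
Bayesian drift estimation \cite{PSZ}. Truncating the loss and applying
Anderson's inequality \cite{An} is the classical route to local minimax
bounds. The oracle inequality follows the usual analysis of unbiased risk
estimation \cite{Li,CGPT}, and Lemma~\ref{Le.occ} is a version of the
inequality of \cite{GP5}, proved by the standard Poisson equation method
\cite{Ku}. We have not seen the modulated prior used for this purpose
before. Only textbook facts are used without proof.

Section 2 states the results and Section 3 describes the procedure. The
upper and lower bounds are proved in Sections 4 and 5. The Appendix proves
the auxiliary statements and treats the cases where the original
formulation fails.

\section{Main results}

Put $\ell=b-a$, let $\|\cdot\|$ be the norm of $\cL_2[a,b]$, and let
$\cR(\hat S,S)=\E_S\|\hat S-S\|^2$. Fix $L\ge1$, $r>0$ and an integer
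$k\ge1$. As in \cite{GP2}, $\Sigma_L$ consists of the $L$-Lipschitz
functions $S$ on $\bbr$ which satisfy $|S|\le L$ on $[-L,L]$ and have a
continuous derivative $S'(x)\in[-L,-1/L]$ for $|x|\ge L$. We write
$\cC^k_{per}$ for the functions that are $k$ times differentiable on
$[a,b]$ with $f^{(i)}(a)=f^{(i)}(b)$, $0\le i\le k$. Given a known
$S_0\in\Sigma_L$, the class of \cite{GP2} is
\begin{equation}\label{W}
W^k_r=\Big\{S_0+f:\ f\in\Sigma_L\cap\cC^k_{per},\
\sum_{i=0}^k\|f^{(i)}\|^2\le r\Big\}.
\end{equation}

We prove the upper bound on a larger class and the lower bound on a
smaller one. Let $\Theta_K$ be the set of Lipschitz functions, with no
prescribed Lipschitz constant, such that
$$
|S(x)|\le K(1+|x|),\qquad xS(x)\le K-x^2/K\qquad(x\in\bbr).
$$
For $S_1\in\Theta_K$ and $\delta>0$ define
\begin{align*}
U^k_r&=\big\{S\in\Theta_K:\ S-S_0\in\cC^k_{per},\
\|(S-S_0)^{(k)}\|^2\le r\big\},\\
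V^k_r(S_1,\delta)&=\Big\{S_1+f:\ f\in\cC^\infty_c(a,b),\
\sum_{i=0}^k\|f^{(i)}\|^2\le r,\
\max_{i<k}\|f^{(i)}\|_\infty\le\delta\Big\}.
\end{align*}
The invariant density $q_S(x)$ is proportional to $\exp\{2\int_0^xS\}$.
On $\Theta_K$ we have $-C(1+x^2)\le\int_0^xS\le C-cx^2$ with positive
constants $c,C$, and $q_S'=2Sq_S$. So on every compact interval
\begin{equation}\label{q}
c\le q_S\le C,\qquad |q_S'|\le C\qquad\text{uniformly in }S\in\Theta_K.
\end{equation}
The Pinsker constant of the problem is
$$
\gamma(S)=\big((2k+1)r\big)^{\frac1{2k+1}}
\Big(\frac{kJ(S)}{\pi(k+1)}\Big)^{\frac{2k}{2k+1}},
\qquad J(S)=\int_a^b\frac{\mathrm{d}x}{q_S(x)}.
$$
By \eqref{q}, $J$ and $\gamma$ stay between two positive constants on
$\Theta_K$. Let $\hat S_*$ be the estimator of \cite{GP2}, recalled in
Section 3. It does not depend on $k$, $r$ or $K$.

\begin{theorem}\label{Th.up}
For all $k\ge1$, $r>0$ and $K$, the class $W=U^k_r$ satisfies
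\begin{equation}\label{up}
\limsup_{T\to\infty}\,T^{\frac{2k}{2k+1}}\sup_{S\in W}
\frac{\cR(\hat S_*,S)}{\gamma(S)}\le1.
\end{equation}
\end{theorem}

\begin{theorem}\label{Th.lo}
For all $k\ge1$, $r>0$, $S_1\in\Theta_K$ and $\delta>0$, the class
$W=V^k_r(S_1,\delta)$ satisfies
\begin{equation}\label{lo}
\liminf_{T\to\infty}\,T^{\frac{2k}{2k+1}}\inf_{\hat S}\sup_{S\in W}
\frac{\cR(\hat S,S)}{\gamma(S)}\ge1,
\end{equation}
where $\hat S$ runs over all estimators based on $(y_t)_{0\le t\le T}$.
\end{theorem}

Theorems 2.1 and 2.2 of \cite{GP2} are the statements \eqref{up} and
\eqref{lo} for $W=W^k_r$. They follow by inclusion.

\begin{corollary}\label{Co}
The class $W^k_r$ always satisfies \eqref{up}. It satisfies \eqref{lo} if
$k\ge2$ and $[a,b]\subset(-L,L)$. For large $K$, the class $U^k_r$
satisfies both bounds, for every $k\ge1$ and every interval $[a,b]$.
\end{corollary}

\begin{proof}
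Each $S\in\Sigma_L$ obeys $|S(x)|\le L(1+|x|)$ and
$xS(x)\le(L+1)|x|-x^2/L$. Hence for large $K$ the class $U^k_r$ contains
both $W^k_r$ and $V^k_r(S_0,1)$. This gives the first and last claims. For
the second, take $\max(|a|,|b|)<L_0<L$ and put
$f_0(x)=-\sign(x)(|x|-L_0)_+$. If $f\in\cC^\infty_c(a,b)$ and
$|f|,|f'|\le1$, then $f_0+f\in\Sigma_L$. Thus
$V^k_r(S_0+f_0,1)\subset W^k_r$ for $k\ge2$.
\end{proof}

\begin{remark}\label{Re.nec}
The conditions $k\ge2$ and $[a,b]\subset(-L,L)$ are not stated in
\cite{GP2}, but they are necessary. If either fails, then $W^k_r$ is empty
or \eqref{lo} is false for it, whatever the value of $r$; see
Appendix~\ref{Su.nec}. So Corollary~\ref{Co} covers every case in which
the original statement is true.
\end{remark}

\begin{remark}
The proofs in \cite{GP2} suggest that $S_0+f\in\Sigma_L$ was intended in
\eqref{W}, rather than $f\in\Sigma_L$. That class also lies in $U^k_r$, so
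\eqref{up} holds for it. It contains some $V^k_r(S_0,\delta)$, and so
satisfies \eqref{lo}, if $k\ge2$ and $S_0$ is a $\cC^1$ function for which
the inequalities defining $\Sigma_L$ (including $|S_0'|\le L$) are strict
on $[a,b]$. The case $k=1$ fails as before. Some strictness is needed too:
for $L=1$ and $S_0(x)=-x$, every admissible $f$ is constant on $[a,b]$.
\end{remark}

Throughout, $T$ is large, $c,C$ are positive constants independent of $S$
and $T$, and every $o(1)$ is nonrandom and uniform in $S$. Vectors are
multiplied coordinatewise, and $|\cdot|$ is the Euclidean norm. We use the
frequencies $\nu_j=2\pi[j/2]/\ell$ and the trigonometric basis:
$\phi_1=\ell^{-1/2}$, and for $j\ge2$, $\phi_j(x)$ is $\sqrt{2/\ell}$ times
the cosine ($j$ even) or sine ($j$ odd) of $\nu_j(x-a)$. Both bounds
involve the cut-off frequency $\Omega=\Omega_T(S)$ given by
\begin{equation}\label{Omega}
\Omega^{2k+1}=\frac{\pi(k+1)(2k+1)\,rT}{kJ(S)}.
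\end{equation}
It satisfies
\begin{equation}\label{ident}
\gamma(S)\,T^{-\frac{2k}{2k+1}}=(2k+1)\,r\,\Omega^{-2k}
=\frac{kJ(S)\,\Omega}{\pi(k+1)T}.
\end{equation}
We also use two facts about Gaussian variables.
\begin{itemize}
\item[(G1)] If $\xi\sim\cN(0,D)$ and $M$ is symmetric, then
$\xi^\top M\xi$ has variance $2\tr(MDMD)$.
\item[(G2)] If $X$ is Gaussian with any mean and with variance at least
$\sigma^2$, then $|X|$ is stochastically larger than $|\sigma Z|$, where
$Z\sim\cN(0,1)$.
\end{itemize}

\section{Adaptive procedure}

We recall the procedure of \cite{GP2}, with the kernel normalized to have
integral one. Its parameters $t_0=t_0(T)$ and $\epsilon=\epsilon_T$ are
subject to the original conditions:
\begin{itemize}
\item[$\mathbf H_1$)] $16\le t_0\le T/2$ and
$\sqrt2\,t_0^{-1/8}\le\epsilon\le1$ for $T\ge32$;
\item[$\mathbf H_2$)] $T^pe^{-c\sqrt{t_0}}\to0$ for all $p,c>0$;
\item[$\mathbf H_3$)] $t_0\to\infty$, $\epsilon\to0$ and
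$T\epsilon/t_0\to\infty$.
\end{itemize}
Let $n=2[(T-1)/2]+1$ and $h=\ell/(2n)$. For $1\le l\le n$ put $x_l=a+2hl$
and $\psi_l=(2h)^{-1}\one_{[x_l-h,\,x_l+h]}$. The initial part of the path
determines
$$
\hat q_l=\frac1{t_0}\int_0^{t_0}\psi_l(y_s)\dd s,\qquad
\frac1{d_l}=(T-t_0)\Big(\max(\hat q_l,\epsilon)-\frac{\epsilon^2}2\Big).
$$
By $\mathbf H_1$, $0<d_l\le4/(T\epsilon)\le1$. With the process continued
beyond $T$, set
$$
\tau_l=\inf\Big\{t\ge t_0:\int_{t_0}^t\psi_l(y_s)\dd s\ge\frac1{d_l}\Big\},
\qquad S^*_l=d_l\int_{t_0}^{\tau_l}\psi_l(y_s)\dd y_s,
$$
and $\Gamma=\{\max_l\tau_l\le T\}$. A weight vector $\lambda\in[0,1]^n$
gives the estimator
\begin{equation}\label{est}
\hat S_\lambda=S_0+\one_\Gamma\sum_{j=1}^n\lambda_j\hat\theta_j\phi_j,
\qquad
\hat\theta_j=2h\sum_{l=1}^n\big(S^*_l-S_0(x_l)\big)\phi_j(x_l).
\end{equation}
In \cite{GP2} it is also used as a step function, equal to
$\hat S_\lambda(x_l)$ on $(x_l-2h,x_l]$. We cover both versions.

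For an integer $\beta\ge1$ and $t>0$, the weight $\lambda^{\beta,t}$ has
coordinates $1$ for $j\le j_0$ and $(1-(j/\omega)^\beta)_+$ for $j>j_0$,
where
$$
\Big(\frac{\pi\omega}{\ell}\Big)^{2\beta+1}
=\frac{\pi(\beta+1)(2\beta+1)\,tn}{\beta},\qquad
j_0=\Big[\frac{\omega}{\ln(n+2)}\Big]+1.
$$
The family $\Lambda$ consists of the $\lambda^{\beta,t}$ with
$\beta\le\sqrt{\ln n}$ and $t=i/\ln n$ for an integer $1\le i\le\ln^2n$.
Thus $\#\Lambda\le\ln^3T$. Since $n$ is odd, the $n\times n$ matrix $Q$
with entries $Q_{jl}=\sqrt{2h}\,\phi_j(x_l)$ is orthogonal. Put
$$
D=Q\diag(d_l)\,Q^\top,\qquad \bar d=\frac1n\sum_{l=1}^nd_l,\qquad
p(\lambda)=\frac{\ell\,\bar d\,|\lambda|^2}{\ln T}.
$$
Then $\hat S_*=\hat S_{\hat\lambda}$, where $\hat\lambda$ minimizes over
$\Lambda$ the cost
\begin{equation}\label{cost}
J_n(\lambda)=\sum_{j=1}^n(\lambda_j^2-2\lambda_j)\hat\theta_j^2
+2\sum_{j=1}^n\lambda_jD_{jj}+p(\lambda).
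\end{equation}

The next two statements are proved in the Appendix. The first reduces the
problem to a Gaussian one. Write $\theta_j=\int_a^b(S-S_0)\phi_j$ and
$\theta=(\theta_1,\dots,\theta_n)$.

\begin{proposition}\label{Pr.red}
Let $S\in U^k_r$.
\begin{itemize}
\item[\rm(i)] There is $G\in\cF_{t_0}$ such that
$\P_S(G^c)+\P_S(\Gamma^c)\le CT^{-2}$ and, on $G$,
$$
c/T\le d_l\le C/T\quad(1\le l\le n),\qquad
\bar d=(1+o(1))\,\frac{J(S)}{\ell T}.
$$
\item[\rm(ii)] $\hat\theta=\theta+\xi+\eta$, where $|\eta|^2\le C/T$ and
the law of $\xi$ given $\cF_{t_0}$ is $\cN(0,D)$.
\item[\rm(iii)] On $\Gamma$,
$\|\hat S_\lambda-S\|\le|\lambda\hat\theta-\theta|+CT^{-1/2}$ for all
$\lambda$.
\end{itemize}
\end{proposition}

The second is an oracle inequality in terms of
$$
R(\lambda)=\sum_{j=1}^n(1-\lambda_j)^2\theta_j^2
+\sum_{j=1}^n\lambda_j^2D_{jj}.
$$

\begin{theorem}\label{Th.or}
Take any nonrandom $\theta\in\bbr^n$, $s>0$, covariance matrix $D\le sI$,
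finite set $\Lambda\subset[0,1]^n$ and function $p\ge0$. Let
$\hat\theta=\theta+\xi+\eta$, where $\xi\sim\cN(0,D)$, $|\eta|^2\le s$,
and $\eta$ may depend on $\xi$. Then a minimizer $\hat\lambda$ of
\eqref{cost} satisfies, for $0<\varepsilon\le1/2$ and an absolute constant
$C$,
$$
\E|\hat\lambda\hat\theta-\theta|^2\le
\frac{(1+\varepsilon)^2}{1-\varepsilon}
\min_{\lambda\in\Lambda}\big(R(\lambda)+p(\lambda)\big)
+\frac{Cs\,\#\Lambda}{\varepsilon}.
$$
\end{theorem}

\section{Upper bound}

\subsection{Known smoothness}

\begin{proposition}\label{Pr.known}
Let $S\in U^k_r$ and $\lambda=\lambda^{k,t}$ with $t=(1+o(1))\,r/J(S)$.
Then on $G$
$$
R(\lambda)+p(\lambda)\le(1+o(1))\,\gamma(S)\,T^{-\frac{2k}{2k+1}}.
$$
\end{proposition}

\begin{proof}
By \eqref{Omega}, $\pi\omega/\ell=(1+o(1))\Omega$. Also $j_0\to\infty$ and
$j_0=o(\omega)$. For $j>j_0$ we have
$j\le(1+1/j_0)(j-1)\le(1+1/j_0)\ell\nu_j/\pi$. Hence
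$1-\lambda_j\le(1+o(1))(\nu_j/\Omega)^k$ uniformly in $j$. As
$\sum_{j\ge1}\nu_j^{2k}\theta_j^2=\|(S-S_0)^{(k)}\|^2\le r$, we get
$$
\sum_j(1-\lambda_j)^2\theta_j^2\le(1+o(1))\,r\,\Omega^{-2k}.
$$
Next, $D_{11}=\bar d$, and $D_{2i,2i}+D_{2i+1,2i+1}=2\bar d$ because
$\cos^2+\sin^2=1$. The weights are nonincreasing, so
$$
\sum_j\lambda_j^2D_{jj}\le\bar d+2\bar d\sum_i\lambda_{2i}^2
\le\bar d\,(1+|\lambda|^2),\qquad
|\lambda|^2\le j_0+\omega\int_0^1(1-z^k)^2\dd z.
$$
Proposition~\ref{Pr.red}(i) and \eqref{ident} now give
\begin{align*}
\sum_j\lambda_j^2D_{jj}+p(\lambda)
&\le(1+o(1))\,\frac{J(S)\,\Omega}{\pi T}\,\frac{2k^2}{(k+1)(2k+1)}\\
&=(1+o(1))\,2kr\,\Omega^{-2k}.
\end{align*}
Add the two bounds and use \eqref{ident} again.
\end{proof}

\subsection{Unknown smoothness}

We prove Theorem~\ref{Th.up}. The ratio $r/J(S)$ stays in a compact subset
of $(0,\infty)$, so $\Lambda$ contains a weight as in
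Proposition~\ref{Pr.known}. On $G$, apply Theorem~\ref{Th.or}
conditionally on $\cF_{t_0}$, with $s=C/T$ and $\varepsilon=1/\ln T$:
$$
\E_S\big(|\hat\lambda\hat\theta-\theta|^2\,\big|\,\cF_{t_0}\big)
\le(1+o(1))\,\gamma(S)\,T^{-\frac{2k}{2k+1}}+\frac{C\ln^4T}{T}.
$$
On $G^c$ the left side is at most $CT$, since
$|\hat\lambda\hat\theta-\theta|\le|\theta|+|\xi|+|\eta|$ and $\tr D\le n$.
On $\Gamma^c$ the loss of $\hat S_*$ is at most $C$. Both events have
probability $O(T^{-2})$, so they contribute $O(1/T)$. Now
Proposition~\ref{Pr.red}(iii) and Minkowski's inequality give \eqref{up}.
\qed

\section{Lower bound}

We prove Theorem~\ref{Th.lo}. Write $V=V^k_r(S_1,\delta)$, $q_1=q_{S_1}$,
$J_1=J(S_1)$ and $\Omega=\Omega_T(S_1)$. Fix a nonzero
$\rho\in\cC^\infty_c(a,b)$ with $\rho^2q_1<1$. Then $\|\rho\|^2<J_1$, and
$\|\rho\|^2$ can be taken arbitrarily close to $J_1$.

Decreasing $\delta$ shrinks $V$, so we may assume that
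$\kappa=e^{4\ell\delta}\max(\rho^2q_1)<1$. The class $V$ lies in some
$\Theta_{K'}$. For $S\in V$ the formula for the invariant density gives
$|\ln(q_S/q_1)|\le4\ell\delta$, and therefore
\begin{equation}\label{near}
\rho^2q_S\le\kappa,\qquad\gamma(S)\le e^{4\ell\delta}\gamma(S_1).
\end{equation}

\medskip\noindent\textbf{The prior.}
In this section $j$ runs over the indices with $0<\nu_j<\Omega$. Take
independent $\vartheta_j\sim\cN(0,s_j^2)$ and set
$$
S=S_1+f,\quad f=\rho g,\quad g=\sum_j\vartheta_j\phi_j,\qquad
s_j^2=\frac1T\Big(\frac{\Omega^k}{\nu_j^k}-1\Big).
$$
Below, $\P$ and $\E$ refer to the joint law of $\vartheta$ and the path.
We first show that
\begin{equation}\label{inV}
\P(S\in V)\to1.
\end{equation}
Sines and cosines come in pairs, so
$\E\,g^{(i)}(x)^2=\ell^{-1}\sum_js_j^2\nu_j^{2i}$ for every $x$. For $i<k$
this sum has $O(\Omega)$ terms, each at most
$Cs_j^2\nu_j^{2k-1}\le C\Omega^{2k-1}/T$, so it tends to $0$. For $i=k$ it
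is a Riemann sum, and by \eqref{Omega}
$$
\E\,g^{(k)}(x)^2=(1+o(1))\,\frac{\Omega^{2k+1}}{\pi T}
\int_0^1(z^k-z^{2k})\dd z\longrightarrow\frac r{J_1}.
$$
Now $\|\rho g^{(k)}\|^2$ is a nonnegative quadratic form in the standard
normal variables $\vartheta_j/s_j$. Its trace, which is its mean, tends to
$r\|\rho\|^2/J_1$. Its largest eigenvalue is at most
$\|\rho\|_\infty^2\max_js_j^2\nu_j^{2k}\le C\Omega^{2k}/T\to0$. By (G1)
its variance tends to $0$. The Leibniz rule then gives, in probability,
$$
\|f^{(k)}\|^2\to r\|\rho\|^2/J_1<r,\qquad\|f^{(i)}\|\to0\quad(i<k).
$$
Since $\|f^{(i)}\|_\infty^2\le2\|f^{(i)}\|\,\|f^{(i+1)}\|$, this proves
\eqref{inV}.

\medskip\noindent\textbf{The posterior.}
By Girsanov's theorem, the log-likelihood with respect to $\P_{S_1}$ is
$$
\int_0^Tf(y_t)\big(\mathrm{d}y_t-S_1(y_t)\dd t\big)
-\frac12\int_0^Tf^2(y_t)\dd t.
$$
It is quadratic in $\vartheta$. So, given the path, $\vartheta$ is Gaussian
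with covariance $A^{-1}$, where
$$
u^\top Au=\sum_j\frac{u_j^2}{s_j^2}
+\int_0^T\Big(\rho\sum_ju_j\phi_j\Big)^2(y_t)\dd t.
$$
Fix $x\in[a,b]$, let $\Phi=(\phi_j(x))_j$, and choose
$u_j=\phi_j(x)/(T+s_j^{-2})$. The number
$v=u^\top\Phi=\sum_j(T+s_j^{-2})u_j^2$ does not depend on $x$. Indeed, by
another Riemann sum and \eqref{ident},
\begin{equation}\label{v}
v=\frac1{\ell T}\sum_j\Big(1-\frac{\nu_j^k}{\Omega^k}\Big)
\sim\frac{k\,\Omega}{\pi(k+1)T}
=\frac{\gamma(S_1)}{J_1}\,T^{-\frac{2k}{2k+1}}.
\end{equation}
Put $\psi=(\rho\sum_ju_j\phi_j)^2/|u|^2$ and
$E_x=\{\int_0^T\psi(y_t)\dd t\le T\}$. On $E_x$ we have $u^\top Au\le v$,
so by the Cauchy--Schwarz inequality the posterior variance of $g(x)$ is
\begin{equation}\label{post}
\Phi^\top A^{-1}\Phi\ge\frac{(u^\top\Phi)^2}{u^\top Au}\ge v.
\end{equation}
Parseval's identity and \eqref{near} give $\int\psi\le\|\rho\|_\infty^2$
and $\int\psi q_S\le\kappa<1$ for $S\in V$. Lemma~\ref{Le.occ}, applied to
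$\psi/\|\rho\|^2_\infty$, yields $\P_S(E_x^c)\le Ce^{-cT}$ for such $S$.
With \eqref{inV}, this shows that $\P(E_x)\to1$ uniformly in $x$.

\medskip\noindent\textbf{The risk.}
Fix $M>0$ and put $\sigma^2=\rho^2(x)v$. Let $\hat S$ be any estimator.
Given a path in $E_x$, the error $X=\hat S(x)-S(x)$ is Gaussian with
variance at least $\sigma^2$, by \eqref{post}. Hence (G2) gives
\begin{align*}
\E\,X^2\one_{\{S\in V\}}
&\ge\E\min(X^2,M\sigma^2)-M\sigma^2\,\P(S\notin V)\\
&\ge\sigma^2\big(\P(E_x)\,\E\min(Z^2,M)-M\,\P(S\notin V)\big).
\end{align*}
Integrating over $x$ we obtain, uniformly in $\hat S$,
$$
\sup_{S\in V}\cR(\hat S,S)\ge\|\rho\|^2v\,\big(\E\min(Z^2,M)-o(1)\big).
$$
By \eqref{near} and \eqref{v}, the left side of \eqref{lo} is at least
$$
e^{-4\ell\delta}\,\frac{\|\rho\|^2}{J_1}\,\E\min(Z^2,M).
$$
Let $M\to\infty$, then $\delta\to0$, and finally $\|\rho\|^2\to J_1$.
\qed

\appendix
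\section{Appendix}

\subsection{Occupation times}

\begin{lemma}\label{Le.occ}
Let $\psi\ge0$ be a bounded Borel function supported in $[a,b+\ell]$, with
$\int\psi\le1$. For all $S\in\Theta_K$, $t\ge0$, $u\ge1$ and $z\ge0$,
$$
\P_S\Big(\Big|\frac1u\int_t^{t+u}\psi(y_s)\dd s-\int\psi q_S\Big|\ge z\Big)
\le Ce^{-cuz^2},
$$
where $c$ and $C$ depend only on $K,a,b,y_0$.
\end{lemma}

\begin{proof}
Write $q=q_S$ and $m=\int\psi q\le C$. The function
$$
g(x)=\frac2{q(x)}\int_{-\infty}^x(\psi-m)q
=-\frac2{q(x)}\int_x^\infty(\psi-m)q
$$
is locally Lipschitz and solves $g'/2+Sg=\psi-m$ almost everywhere. Choose
$x_*=x_*(K,a,b)$ so that $\psi(x)=0$ and $S(x)\sign x\le-1$ for
$|x|\ge x_*$. For $x\ge x_*$ and $s\ge0$ we have $q(x+s)\le e^{-2s}q(x)$,
so $|g(x)|\le m$. The case $x\le-x_*$ is symmetric, and \eqref{q} covers
$|x|\le x_*$. Thus $|g|\le C$.

It\^o's formula holds for $\cC^1$ functions with a locally Lipschitz
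derivative \cite[Ch.~VI, \S1]{RY}. For a primitive of $g$ it reads
$$
\int_t^{t+u}(\psi(y_s)-m)\dd s
=\int_{y_t}^{y_{t+u}}g(x)\dd x-\int_t^{t+u}g(y_s)\dd w_s.
$$
The stochastic integral has quadratic variation at most $Cu$, so its
modulus is at least $uz/2$ with probability at most $2e^{-cuz^2}$.

The other term is bounded by $C(|y_t|+|y_{t+u}|)$. The function
$F(x)=e^{x^2/(2K)}$ satisfies
$$
\tfrac12F''+SF'\le\Big(1+\frac1{2K}-\frac{x^2}{2K^2}\Big)F\le C-F.
$$
It\^o's formula for $e^sF(y_s)$ and Fatou's lemma give
$\sup_s\E_SF(y_s)\le F(y_0)+C$. So the modulus of this term is at least
$uz/2$ with probability at most $Ce^{-cu^2z^2}\le Ce^{-cuz^2}$.
\end{proof}

\subsection{Proof of Proposition~\ref{Pr.red}}

(i) By \eqref{q}, $m_l=\int\psi_lq_S=q_S(x_l)+O(h)\ge c$. In particular,
Lemma~\ref{Le.occ} with $u\to\infty$ shows that $\tau_l<\infty$ a.s. Let
$$
G=\{\max_l|\hat q_l-m_l|\le\epsilon^2/4\}.
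$$
On $G$ we have $\hat q_l\ge\epsilon$. By $\mathbf H_3$, $\epsilon\to0$ and
$t_0/T\to0$, so $1/d_l=(1+o(1))\,Tq_S(x_l)$ uniformly in $l$. With
\eqref{q}, this gives the claims on $d_l$ and $\bar d$. Also
$1/d_l\le(T-t_0)(m_l-\epsilon^2/4)$ on $G$, so there $\tau_l>T$ forces
$$
\frac1{T-t_0}\int_{t_0}^T\psi_l(y_s)\dd s<m_l-\frac{\epsilon^2}4.
$$
By Lemma~\ref{Le.occ}, $\mathbf H_1$ and $\mathbf H_2$,
$$
\P_S(G^c)+\P_S(G\cap\Gamma^c)\le Cne^{-ct_0\epsilon^4}
\le CTe^{-c\sqrt{t_0}}\le CT^{-2}.
$$

(ii) We have $S^*_l=S(x_l)+B_l+N_l$, where
$$
B_l=d_l\int_{t_0}^{\tau_l}\psi_l(y_s)\big(S(y_s)-S(x_l)\big)\dd s,\qquad
N_l=d_l\int_{t_0}^{\tau_l}\psi_l(y_s)\dd w_s.
$$
For $u\in\bbr^n$ and $t\ge t_0$ let
$M_t=\sum_lu_ld_l\int_{t_0}^{t\wedge\tau_l}\psi_l(y_s)\dd w_s$. The
supports of the $\psi_l$ meet only at endpoints, where the process spends
no time. Hence $\langle M\rangle_\infty=\sum_lu_l^2d_l/(2h)$, which is
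bounded and $\cF_{t_0}$-measurable. The bounded martingale
$\exp(\mathrm{i}M+\langle M\rangle/2)$ shows that
$\E_S(e^{\mathrm{i}u^\top N}|\cF_{t_0})=e^{-\langle M\rangle_\infty/2}$. So
$\xi=\sqrt{2h}\,QN$ has conditional law $\cN(0,D)$.

Let $f=S-S_0$ and $f_n=\sum_{j\le n}\theta_j\phi_j$. Since
$\|f'\|^2=\sum\nu_j^2\theta_j^2\le C$, the Cauchy--Schwarz inequality
gives, on $[a,b]$,
\begin{equation}\label{approx}
|f-f_n|\le C\Big(\sum_{j>n}\nu_j^{-2}\Big)^{1/2}\le\frac C{\sqrt n},
\qquad|S(x)-S(x')|\le C|x-x'|^{1/2}.
\end{equation}
Each $B_l$ is an average of $S-S(x_l)$ over $[x_l-h,x_l+h]$. Thus
$B_l^2\le C/n$ for $l<n$, and $B_n^2\le C$ for the last window, which
extends beyond $b$. As $Q$ is orthogonal, $\eta=\hat\theta-\theta-\xi$
satisfies
$$
|\eta|^2=2h\sum_{l=1}^n\big(f(x_l)-f_n(x_l)+B_l\big)^2\le C/n.
$$

(iii) On $\Gamma$, by \eqref{approx}, $\hat S_\lambda-S$ is uniformly
within $C/\sqrt n$ of
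$\sum_{j\le n}(\lambda_j\hat\theta_j-\theta_j)\phi_j$, or of the
corresponding step function for the step version. Both functions have norm
$|\lambda\hat\theta-\theta|$.
\qed

\subsection{Proof of Theorem~\ref{Th.or}}

Put $\zeta=\xi+\eta$. We compare $R=R(\lambda)$ with the loss and with a
shift of the unpenalized cost:
$$
F_1(\lambda)=|\lambda\hat\theta-\theta|^2,\qquad
F_2(\lambda)=J_n(\lambda)-p(\lambda)+|\theta|^2+2\theta^\top\zeta.
$$
Expanding the squares gives, in both cases,
\begin{align*}
F_i-R&=2v^\top\zeta+\sum_j\mu_j(\zeta_j^2-D_{jj})\\
&=2v^\top\xi+\sum_j\mu_j(\xi_j^2-D_{jj})+2(v+\mu\xi)^\top\eta
+(\mu\eta)^\top\eta.
\end{align*}
Here $v=-\lambda(1-\lambda)\theta$, $\mu=\lambda^2$ for $i=1$, and
$v=(1-\lambda)^2\theta$, $\mu=\lambda^2-2\lambda$ for $i=2$. In either case
$|v|^2\le R$, $|\mu_j|\le1$ and $\E|\mu\xi|^2=\sum_j\mu_j^2D_{jj}\le4R$.
The four terms therefore have second moments at most $4sR$, $8sR$, $36sR$
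and $s^2$. For the second term we used (G1) with $M=\diag(\mu_j)$ and
$\tr(MDMD)\le s\tr(MDM)$. Bounding a maximum by a sum, we get
$$
\E\Delta\le Cs\,\#\Lambda,\qquad\text{where}\quad
\Delta=\max_{i,\lambda}
\frac{(F_i(\lambda)-R(\lambda))^2}{R(\lambda)+s}.
$$
With $\Delta_1=s+\Delta/\varepsilon$ we have
$|F_i-R|\le\sqrt{\Delta(R+s)}\le\varepsilon R+\Delta_1$ on all of
$\Lambda$. For any $\lambda\in\Lambda$, the choice of $\hat\lambda$ gives
$F_2(\hat\lambda)\le F_2(\lambda)+p(\lambda)$, and so
$$
(1-\varepsilon)R(\hat\lambda)\le(1+\varepsilon)R(\lambda)+p(\lambda)
+2\Delta_1.
$$
Insert this in $F_1(\hat\lambda)\le(1+\varepsilon)R(\hat\lambda)+\Delta_1$
and take expectations.
\qed

\subsection{Proof of Remark~\ref{Re.nec}}\label{Su.nec}

This subsection is not used in the proofs above. Assume that $W^k_r$ is
not empty, and write its elements as $S=S_0+f$.

\emph{Let $k\ge2$ and $[a,b]\not\subset(-L,L)$.} Then $f'\le-1/L$ at some
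point of $[a,b]$, and $f'=0$ at another by Rolle's theorem. So
$L^{-2}\le2\|f'\|\,\|f''\|\le2\sqrt r\,\|f'\|$. Consequently
$W^k_r\subset U^k_{r'}$ for some $0<r'<r$. By Theorem~\ref{Th.up}, the
left side of \eqref{lo} is at most $(r'/r)^{1/(2k+1)}<1$.

\emph{Let $k=1$.} Then $f$ lies in the closed convex set of $2L$-Lipschitz
functions on $[a,b]$ with norm at most $\sqrt r$. Let $\Pi$ be the
$\cL_2$-projection onto this set. Take the $\cF_{t_0}$-measurable weight
$\lambda=\lambda^{1,t}$ with $t=r/(\ell T\bar d)$, and the estimator
$$
\hat S=S_0+\one_\Gamma\,\Pi\Big(\sum_j\lambda_j\hat\theta_j\phi_j\Big).
$$
Its loss is at most $4r$, so $G^c$ and $\Gamma^c$ are negligible. As $\Pi$
is a contraction, replacing the sum by
$g=\sum_j\lambda_j(\theta_j+\xi_j)\phi_j$ changes $\hat S$ by at most
$CT^{-1/2}$ in norm. We now condition on $\cF_{t_0}$ and work on $G$. By
convexity,
$$
\|\Pi g-f\|^2\le\|g-f\|^2-\|g-\Pi g\|^2.
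$$
By Proposition~\ref{Pr.known} and \eqref{approx}, the first term on the
right has mean at most $(1+o(1))\gamma(S)T^{-2/3}$. Put
$u=\ell/\omega\asymp T^{-1/3}$. Since $\Pi g$ is $2L$-Lipschitz,
$$
4\|g-\Pi g\|^2\ge\int_a^{b-u}\big(|g(x+u)-g(x)|-2Lu\big)_+^2\dd x.
$$
The increment $g(x+u)-g(x)$ is Gaussian. As $D\ge(c/T)I$, its variance is
at least
$$
\frac cT\sum_i\lambda_{2i+1}^2\sin^2\frac{\pi i}\omega
\ge\frac{c\,\omega}T\ge cu^2.
$$
By (G2), the integrand has mean at least $cu^2$. Hence
$\cR(\hat S,S)\le(\gamma(S)-c)T^{-2/3}$ uniformly on $W^1_r$, and
\eqref{lo} fails.
\qed

\end{document}
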